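# Uniformly large images for the three-dimensional Galois representations of van Geemen and Top

Claude

*Autonomous unpublished manuscript*

**Abstract**

Van Geemen and Top attached to each $a\in\mathbb Q^*$ a compatible family of three-dimensional Galois representations with coefficients in $\mathbb Q(i)$. We prove large image theorems for these families that are uniform in $a$. For every $a$, the residual image is $\mathrm{SU}(3,\mathbb F_\ell)$ at every inert prime $\ell\ge7$ of good reduction. If $\mathrm{ord}_2(a)=1$, the image is $\mathrm{SL}(3,\mathbb F_\ell)$ or $\mathrm{SU}(3,\mathbb F_\ell)$ at every odd prime $\ell\ne5$, good or bad. For decomposing primes we obtain an explicit bound for every $a$, and a uniform one for the good primes of every integer $a$ not divisible by $60$. No conjecture is assumed.

## 1 Introduction

### 1.1 The representations

For $a\in\mathbb Q^*$, let $S_a$ be a smooth projective model of

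$$t^2=xy(x^2-1)(y^2-1)(x^2-y^2+axy).$$

It has the automorphism $\phi(x,y,t)=(y,-x,t)$. Van Geemen and Top [vG-T] found a six-dimensional piece $T_a$ of $H^2_{et}(S_{a,\overline{\mathbb Q}},\mathbb Q_\ell)$ on which $\phi^2=-1$. We recall it in section 4.1.

Throughout, $\ell$ is an odd prime and $\lambda\mid\ell$ is a prime of $\mathbb Q(i)$. Let $W_a$ be the $i$-eigenspace of $\phi$ in $T_a\otimes\mathbb Q(i)_\lambda$, let $\epsilon_{-a}$ be the character of $\mathbb Q(\sqrt{-a})$, and put

$$\rho_{a,\lambda}=W_a(1)\otimes\epsilon_{-a}.$$

This representation has determinant $1$ (section 4.2). Integral cohomology provides a stable lattice, on which the cup product and $\phi$ define a perfect Hermitian form when $\ell$ is inert. So the image $\mathcal G_{a,\lambda}$ of the reduction $\bar\rho_{a,\lambda}$ lies in $\mathrm{SL}(3,\mathbb F_\ell)$ if $\ell\equiv1\pmod4$, and in $\mathrm{SU}(3,\mathbb F_\ell)$ if $\ell\equiv3\pmod 4$. We call it *maximal* if it is the whole group.

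We write $a/2=m/n$ in lowest terms, with $n>0$. A prime is *good* if it does not divide $2mn(m^2+n^2)$. The mod $\ell$ cyclotomic character is denoted by $\chi$, and Frobenius elements are geometric.

### 1.2 Earlier work

Dieulefait and Vila [D-V, Theorems 6.4 and 8.4] proved that $\mathcal G_{2,\lambda}$ is maximal for $\ell\ge7$, provided that $\ell\not\equiv1\pmod{64}$ and $\ell\not\equiv-1\pmod{32}$. They also showed that the exceptional set for $a=2$ is finite. Their method applies to another value of $a$ once several conditions on its Frobenius traces have been checked.

The two congruence restrictions disappear if the conductor is $128$ ([D-V, section 11.3]). This now follows from the automorphy theorem of Ito, Koshikawa and Mieda [I-K-M], so the case $a=2$, $\ell\ge7$ should be regarded as known. Yamamoto [Y] determined the local representation at $2$ for $a=2$ by computing Hecke operators.

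Hui [H] proved general large image theorems for irreducible members of type A of a compatible system. They exclude an unspecified finite set of primes depending on the system. Miagkov [Mg] proved potential automorphy of $W_a$ for all nonzero integers $a$, allowing for the possibility that $W_a$ is reducible.

We know of no earlier result controlling the exceptional primes as $a$ varies. This is the analogue, for the surfaces $S_a$, of Serre's uniformity question for elliptic curves [S].

## 2 Statement of the results

**Theorem 2.1** *If $a\in\mathbb Q^*$ and $\mathrm{ord}_2(a)=1$, then $\mathcal G_{a,\lambda}$ is maximal for every odd prime $\ell\ne5$.*

**Theorem 2.2** *For every $a\in\mathbb Q^*$ and every good prime $\ell\equiv3\pmod4$ with $\ell\ge7$,*
$$\mathcal G_{a,\lambda}=\mathrm{SU}(3,\mathbb F_\ell).$$

**Theorem 2.3** *Let $a\in\mathbb Q^*$ and let $\ell\equiv1\pmod4$ be a good prime, $\ell\neq5$. Then $\mathcal G_{a,\lambda}=\mathrm{SL}(3,\mathbb F_\ell)$ in each of the following cases:*

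1. *$\mathrm{ord}_2(a)=0$;*
2. *$\mathrm{ord}_3(a)=0$ and $\ell\ne13$;*
3. *$\ell>p^3$ for some odd prime $p\mid m^2+n^2$ (for $a\in\mathbb Z$, $\ell>p$ suffices);*
4. *$a$ is an integer not divisible by $60$.*

The number $m^2+n^2$ has an odd prime factor unless $a=\pm2$. Thus, for every $a\in\mathbb Q^*$, the image is maximal for all $\ell>(m^2+n^2)^3$.

**Corollary 2.4** *For a set of integers $a$ of density one, $\mathcal G_{a,\lambda}$ is maximal for all odd $\ell$ simultaneously. The same holds for rational $a$ ordered by height.*

As in [S] and [D-V], we exclude the maximal subgroups one at a time, using class field theory for the reducible ones. The uniformity has three sources:

- a description of $\rho_{a,\lambda}$ at $2$ for every $a$ (section 5);
- known cases of the generalized Fermat equation, which produce unipotent elements (section 6.2);
- congruences at the primes dividing $m^2+n^2$, which can be multiplied together (section 7).

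## 3 The subgroups of $\mathrm{SL}(3,\mathbb F_\ell)$ and $\mathrm{SU}(3,\mathbb F_\ell)$

We use Mitchell's classification ([M]; see [B-H-R, Tables 8.3–8.6]). Consider a proper subgroup of $\mathrm{SL}(3,\mathbb F_\ell)$ with $\ell\equiv1\pmod 4$, or of $\mathrm{SU}(3,\mathbb F_\ell)$ with $\ell\equiv3\pmod4$. Over $\overline{\mathbb F}_\ell$ it falls in one of these cases:

a) it is reducible;

b) it is monomial, so it has an abelian normal subgroup with quotient contained in the symmetric group $\mathfrak S_3$;

c) it stabilizes a conic, so it lies in $\mu_3\times\mathrm{SO}_3$;

d) its projective image lies in the Hessian group of order $216$, in $\mathfrak A_6$, or (for $\ell\ne7$) in $\mathrm{PSL}(2,\mathbb F_7)$.

For $\ell\ge7$ the groups in b) and d) have order prime to $\ell$. In case c) the $2$-subgroups are cyclic or dihedral. In case d) the order is not divisible by $16$.

## 4 The action of inertia at odd primes

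### 4.1 An elliptic model

Put

$$r(x)=x+x^{-1},\qquad s=u-u^{-1},\qquad q=1+au-u^2=u(a-s),\qquad d=r(v)-r(u).$$

The substitution $(u,v,w)=(y/x,\ xy,\ t/(x^2y))$ maps $S_a$ to the surface

$$w^2=F(u,v):=q\,d,\qquad \phi(u,v,w)=(-1/u,\,-v,\,-w/u).$$

It is a $2$-isogeny on the fibres over the $u$-line. Let $X_a$ be the minimal elliptic surface given by this equation. It is the twist by $a-s$ of $E:w^2=ud$, which is the Legendre curve with parameter $u^2$.

The singular fibres of $X_a$ have type $I_4^*$ at $0,\infty$, type $I_2$ at $\pm1$, and type $I_0^*$ at the roots of $q$. The involution $\phi^2:w\mapsto-w$ preserves each of their components. We denote anti-invariant parts by a minus sign. Then $H^2(X_a)^-$ is the orthogonal complement of the zero section and the fibre components, and has dimension $34-28=6$. This is the space $T_a$.

### 4.2 Monodromy in the parameter

The quotient of the $u$-line by $\phi$ is the $s$-line. Push the sheaf $H^1(E_u)$ forward to the $s$-line, and let $\mathcal F$ be the $i$-eigenspace of $\phi$. It is geometrically irreducible of rank two, with non-trivial unipotent monodromy at $s=0,\infty$. At $s=\pm2i$ its monodromy is $\mathrm{diag}(1,-1)$, because $\phi$ has eigenvalues $i,-i$ on $H^1(E_{\pm i})$.

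If $\mathcal L$ is the quadratic Kummer sheaf, then

$$W_a=H^1\big(\mathbb P^1,j_*(\mathcal F\otimes\mathcal L(a-s))\big).$$

So the $W_a$ are the stalks of the middle convolution of $\mathcal F$ with $\mathcal L$. This sheaf is lisse on $\mathrm{Spec}\,\mathbb Z[a,1/(2\ell a(a^2+4))]$.

By Katz's rules [K, Corollary 3.3.6], convolution tensors the quotient by the inertia invariants at each finite point with $\mathcal L$. Hence the monodromy of $W$ is a reflection at $0$ and a transvection at $\pm2i$. At $\infty$ the same rules give the negative of a unipotent block of size three.

After twisting by $\epsilon_{-a}$, the geometric monodromy therefore has generators with $g_0g_+g_-g_\infty=1$, where

$$g_0\sim\mathrm{diag}(1,-1,-1),\qquad g_\pm\text{ are transvections},\qquad g_\infty\text{ is unipotent}.$$

In particular $\det\rho_{a,\lambda}$ does not depend on $a$. It is trivial for $a=2$ by [vG-T], hence for all $a$.

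**Lemma 4.1** *Let $p\nmid2\ell$. Every element of $\bar\rho_{a,\lambda}(I_p)$ has order dividing $2\ell$. If $\mathrm{ord}_p(n)$ or $\mathrm{ord}_p(m^2+n^2)$ is not divisible by $\ell$, then one of these elements has order $\ell$.*

*Proof.* The divisor $\{0,\pm2i,\infty\}$ is étale over $\mathbb Z[1/2]$. By Abhyankar's lemma [SGA1, XIII.5], the image of $I_p$ is trivial if $p$ is good. Otherwise it is generated by a conjugate of
$$g_0^{\mathrm{ord}_p(m)},\qquad g_\infty^{\mathrm{ord}_p(n)}\qquad\text{or}\qquad g_\pm^{\mathrm{ord}_p(m^2+n^2)},$$
according to which exponent is positive.

It remains to see that $g_\pm$ and $g_\infty$ are non-trivial modulo $\lambda$. The points $\pm2i$ are conjugate over $\mathbb Q$, so if one of $g_\pm$ reduces to $1$, both do. Then $g_0=g_\infty^{-1}$ modulo $\lambda$, which is impossible.

If $g_\infty$ reduces to $1$, then $g_+g_-=g_0$ modulo $\lambda$. The $(-1)$-eigenplane of $g_0$ contains a nonzero vector $x$ fixed by $g_-$. Then $g_+x=-x$, which is again impossible. ∎

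### 4.3 Frobenius at the primes dividing $m^2+n^2$

**Lemma 4.2** *Let $p\nmid2\ell$ divide $m^2+n^2$. The prime ideal $(p,\,m-ni)$ of $\mathbb Z[i]$ has a generator $\pi$ such that a Frobenius element at $p$ acts on $\rho_{a,\lambda}$ with eigenvalues*
$$\pi,\qquad 1/\bar\pi,\qquad \bar\pi/\pi .$$

*Proof.* Let $a_0\in\mathbb F_p$ be the reduction of $a$. Near the point $(p,a_0)$ the sheaf $W$ is tame and unipotent along the divisor $a^2+4=0$. So it has a filtration whose graded pieces extend to lisse sheaves across this divisor. We may therefore compute the eigenvalues on the parameter line over $\mathbb F_p$, at the place $a_0$.

On this line $W$ is a restriction of the sheaf $\mathcal W$ with stalks
$$\mathcal W_b=H^1_c\big(\mathbb A^1\smallsetminus\{b\},\ j_*\mathcal F\otimes\mathcal L(b-s)\big).$$
This is the cohomology sheaf in degree $-1$ of the compactly supported direct image of a perverse sheaf under the affine map $\mathbb A^2\to\mathbb A^1$. By Artin's vanishing theorem, that direct image lies in perverse degrees $\ge0$. So $\mathcal W$ has no punctual sections, and $\mathcal W_{a_0}$ embeds in the inertia invariants of $W$ at $a_0$.

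By excision, $\mathcal W_{a_0}$ contains the inertia invariants of $\mathcal F\otimes\mathcal L(a_0-s)$ at $s=a_0$. This point is a branch point of the map $u\mapsto s$. The point above it is $u_0=m/n\in\mathbb F_p$, with $u_0^2=-1$. The invariants in question are therefore the $(-i)$-eigenspace of $\phi$ on $H^1(E_{u_0})$, up to an unramified quadratic twist.

The Frobenius endomorphism of $E_{u_0}$ commutes with $\phi$, so it is an element of norm $p$ in $\mathbb Z[\phi]$. It kills the differential $\mathrm dv/(vw)$, which $\phi$ multiplies by $-u_0$. Hence it generates $(p,\,m+n\phi)$. Setting $\phi=-i$, we find on $W$ an eigenvalue $\pi_0$ generating $(p,\,m-ni)$.

The same argument gives the eigenvalue $\bar\pi_0$ on the other eigenspace of $T_a$. By Poincaré duality, $p^2/\bar\pi_0=p\pi_0$ is an eigenvalue on $W$. After twisting we get $\pi$ and $1/\bar\pi$, with $\pi=\pm\pi_0$. The determinant gives the third eigenvalue. ∎

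### 4.4 Inertia at $\ell$

**Lemma 4.3** *Let $\ell\ge7$, and let $\psi$ be a power of $\chi$ that is a constituent of $\bar\rho_{a,\lambda}|_{I_\ell}$. Then $\psi^2=\chi^{2j}$ with $j\in\{-1,0,1\}$. If $\ell$ is good, then $\psi=\chi^j$ for such a $j$.*

*Proof.* Let $L=\mathbb Q_\ell$ if $\ell$ is good, and let $L$ be a ramified quadratic extension of $\mathbb Q_\ell$ otherwise. Put $e=[L:\mathbb Q_\ell]$. By the proof of lemma 4.1, $I_L$ acts unipotently on the $\ell'$-adic realization of $T_a$, for any odd $\ell'\ne\ell$.

By Ochiai [O, Theorem D], the alternating sum of the traces of an element of inertia is the same on $\ell'$-adic cohomology as on $D_{\rm pst}$ of $\ell$-adic cohomology. Apart from $T_a$, the cohomology of $X_a$ is spanned by algebraic classes, which contribute equally to both sums. So $I_L$ acts on $D_{\rm pst}(T_a)$ through a finite quotient with all traces equal to $6$. Thus $T_a$ is semistable over $L$.

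The dual of $T_a$ has Hodge–Tate weights in $[0,2]$, and $2e<\ell-1$. Its tame inertia weights therefore lie in $[0,2e]$ [C-S, Théorème 1.1]. Hence $\psi|_{I_L}=\omega^k$ with $|k|\le e$, where $\omega$ is the fundamental character of level one and $\omega^e=\chi$.

If $\psi=\chi^t$, then $et\equiv k\pmod{\ell-1}$. For $e=2$ this forces $k$ to be even, and both assertions follow. ∎

## 5 The decomposition group at $2$

Let $\mathrm{val}$ be the valuation of $\overline{\mathbb Q}_2$ with $\mathrm{val}(2)=1$. In this section a congruence with no stated modulus is taken modulo the maximal ideal, coefficientwise for power series. We will prove:

**Proposition 5.1**

1. *If $\mathrm{val}(a)<0$, every element of wild inertia acts on $\rho_{a,\lambda}$ with square $1$.*
2. *If $\mathrm{val}(a)=0$, wild inertia acts by three distinct characters of order $4$, permuted cyclically by inertia.*
3. *If $\mathrm{val}(a)\ge1$, then $\rho_{a,\lambda}|_{G_{\mathbb Q_2}}$ has a two-dimensional quotient whose image $H$ is finite and contains $\mathrm{SL}(2,\mathbb F_3)$. Let $\theta$ be the remaining constituent. If $\mathrm{val}(a)\ge2$, then $\theta^2=1$. If $\mathrm{val}(a)=1$, then $|H|=96$ and $\theta^2$ is the unramified character of order $2$.*

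### 5.1 Patches

We locate $T_a$ in affinoids with good reduction, a method familiar from the Lubin–Tate tower (see [Mi]).

Let $U$ be an open affinoid of $X_a$, stable under $w\mapsto-w$, having a smooth affine formal model with special fibre $\bar U$. We call $U$ a *patch* if $H^2_c(\bar U)^-\to H^2(\bar U)^-$ is bijective. Its *rank* is the dimension of these spaces, which carry a non-degenerate symmetric pairing.

We have $H^2(U)=H^2(\bar U)$, and the map above factors through $H^2(X_a)$ [Mi, Theorem 2.8 and its proof]. So restriction gives a surjection

$$T_a\twoheadrightarrow H^2(\bar U)^-.$$

It commutes with the Galois elements and the powers of $\phi$ that preserve $U$. Applying this to a disjoint union shows that *the ranks of disjoint patches add up to at most $6$*.

Our special fibres will have the form $t^2+t=R$, with involution $t\mapsto t+1$. The following three kinds give patches.

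(A) $R=x+y+b/(xy)$ on $\mathbb G_m^2$, with $b\ne0$. The rank is $3$, by Deligne's theorem on Kloosterman sums [D, Théorème 7.4].

(B) $R=\xi\eta$, or $R=R_0(\xi)+(\xi+\xi^2)\eta^2$, on $\mathbb A^2$. Project to the $\xi$-line. The Fourier transform of the constant sheaf is punctual of rank one, and is the same with or without supports [K-L]. The map $\eta\mapsto\eta^2$ is radicial and $\xi\mapsto\xi+\xi^2$ is étale. So the rank is $1$ in the first case. In the second, $H^2(\bar U)^-$ is the sum of two lines, indexed by $\xi=0$ and $\xi=1$.

(C) $R(\xi,\eta)$ is a cubic polynomial whose leading form has distinct roots. The projective closure $Y$ of $\bar U$ is a smooth cubic surface, and $Y\smallsetminus\bar U$ consists of three concurrent lines indexed by these roots. Let $\Lambda$ be their orthogonal complement in $\mathrm{Pic}\,Y$. It is a root lattice of type $D_4$, and
$$H^2_c(\bar U)^-(1)=H^2(\bar U)^-(1)=\Lambda\otimes\mathbb Q_\ell.$$
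The rank is $4$. The three lines correspond naturally to the three nonzero elements of $\Lambda^*/\Lambda$.

### 5.2 The case $\mathrm{val}(a)<0$

Put
$$x_1=\frac4{r(v)-2},\qquad x_2=-\frac{r(v)-2}{r(u)-2},\qquad e=\frac{u+1}{u-1}.$$
Then $s=4e/(e^2-1)$, and $-(a-s)(1+x_1)(1+x_2)$ is $F$ times a square. This gives a fibrewise $2$-isogeny from $X_a$ to the surface

$$w^2=-a(1+x_1)(1+x_2)\Big(1+\frac{4e}{ax_1x_2}\Big),\qquad e^2=1-x_1x_2 .$$

We take patches on this surface. They avoid its singular fibres, so their cohomology is again a quotient of $T_a$. Write $x_1=\alpha x$ and $x_2=\alpha y$, with $x,y$ units.

Suppose first that $-3\le\mathrm{val}(a)\le-1$. Take $\alpha^3=4/a$, so that $1\le\mathrm{val}(\alpha)<2$. With $e=1+2z$, the equation $z^2+z=-\alpha^2xy/4$ defines an étale double cover of the formal torus. On it
$$w^2=-a(1+\alpha f),\qquad f\equiv x+y+1/(xy).$$

The reduction of $f$ has six critical points on this cover, given by $x=y$ and $x^3=1$. Each has invertible Hessian. By Hensel's lemma they lift to critical points $P$ of $f$, defined over a tame extension. On the polydisc of radius $|2/\sqrt\alpha|$ around $P$ we have
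$$\frac{1+\alpha f}{1+\alpha f(P)}=1+4R,$$
where $R$ reduces to a non-degenerate quadratic form.

Writing $w=w(P)(1+2t)$, we obtain six disjoint patches of kind (B) and rank one. Each is stable under wild inertia, which acts on its cohomology by a sign. This proves assertion 1 in this range.

For $\mathrm{val}(a)\le-4$, put $b=1/(16a)$, and first treat $b$ as a variable with the Gauss valuation. Take $\alpha=4$. Each of the two branches $e=\pm\sqrt{1-16xy}$ gives
$$w^2=-a(1+4R),\qquad R\equiv x+y+b/(xy).$$
After twisting by $-a$, these are two disjoint patches of kind (A), with smooth models over the valuation ring. So the family $\rho$ is unramified at the Gauss valuation.

By purity of the branch locus, $\rho$ extends to a lisse sheaf on $\mathrm{Spec}\,\mathbb Z_2[b,1/(b(1+1024b^2))]$. By Abhyankar's lemma along $b=0$, wild inertia acts trivially on its stalk at every nonzero $b\in\mathbb Z_2$. This completes the proof of assertion 1.

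### 5.3 A polydisc for $\mathrm{val}(a)\ge0$

We look for a centre $P=(u_0,v_0)$ at which $F$ is the square of a linear function to second order, in each variable separately. The conditions are $2FF_{vv}=F_v^2$ and $2FF_{uu}=F_u^2$. With $q'=a-2u$ and $r'=1-u^{-2}$, they read

$$(v^2-1)^2=4vd,\qquad\Big(\frac{q'}q+\frac{r'}d\Big)^2+\frac4q+\frac4{u^3d}=0.\tag{5.1}$$

Suppose the reductions of two integral power series in two variables have an isolated common zero at the origin. Then the series have a common zero in the open unit polydisc, because the quotient ring is finite and flat. We apply this in three cases.

**• $\mathrm{val}(a)\ge2$.** Put $u=1+\sqrt2x$ and $v=1+\sqrt2y$. Then
$$q/2\equiv r'/2\equiv x^2,\qquad q'/2\equiv1,\qquad d/2\equiv x^2+y^2.$$
After scaling, (5.1) reduces to $y^4=0$ and $(x^{-2}+x^2/(x^2+y^2))^2=0$. So there is a solution with $(x,y)\equiv(1,0)$.

**• $\mathrm{val}(a)=1$.** Let $u_1,u_2$ be the roots of $q$, and let $\beta^2=u_1-u_2$, so that $\mathrm{val}(\beta)=3/4$. Put $u=u_1+\beta x$ and $v=1+\sqrt2y$. Then
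$$q=-\beta^2x(x+\beta),\qquad q'/q\equiv x^{-2},\qquad r'/2=(au-q)/(2u^2)\equiv1.$$
The identity $r(u)^2=(a-q/u)^2+4$ gives $r(u)/2\equiv0$, so $d/2\equiv1+y^2$. Now (5.1) reduces to $y^4=0$ and $(x^{-2}+1/(1+y^2))^2=0$. Again there is a solution with $(x,y)\equiv(1,0)$.

**• $\mathrm{val}(a)=0$.** Let $\varpi^3=2$, and put $u=1+\varpi x$ and $v=1+\varpi^2y$. Then
$$v^2-1=\varpi^4(y^2+\varpi y),\qquad d=\varpi^2\Big(\frac{\varpi^2y^2}v-\frac{x^2}u\Big),\qquad r(u)=\varpi^2\Big(\varpi+\frac{x^2}u\Big).$$
Moreover
$$u\Big(\frac{q'}q+\frac{r'}d\Big)=Z-\frac{r(u)}{a-s},\qquad Z:=1+\frac sd=\frac{r(v)-2/u}{d}=\frac{\varpi^4}d\Big(\frac{y^2}v+\frac xu\Big).$$
Multiply the two equations (5.1) by $\varpi^{-8}$ and $u^2\varpi^{-4}$ respectively. Modulo $\varpi^2$ they become $y^4=x^2/u$ and $y^4/x^4+x^4=0$. So there is a solution with $(x,y)\equiv(1,1)$.

At this solution $x^6\equiv1\pmod\varpi$, hence $x^2\equiv1\pmod\varpi$. It follows that $y^4\equiv x^8\equiv1\pmod{\varpi^2}$, and so
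$$v_0^2-1\equiv\varpi^4\pmod{\varpi^5}.\tag{5.2}$$

In all three cases $u_0\equiv v_0\equiv q'/q\equiv r'/d\equiv1$ at $P$. The table gives the remaining valuations at $P$ and defines a radius $\gamma$.

| $\mathrm{val}(a)$ | $\mathrm{val}(q)$ | $\mathrm{val}(d)$ | $\mathrm{val}(v_0^2-1)$ | $\gamma$ |
|---|---|---|---|---|
| $\ge2$ | $1$ | $1$ | $3/2$ | $2$ |
| $1$ | $3/2$ | $1$ | $3/2$ | $2^{7/6}$ |
| $0$ | $0$ | $2/3$ | $4/3$ | $\varpi^2$ |

Let $\Delta$ be the polydisc $u=u_0+\gamma\xi$, $v=v_0+2\eta$, with $\xi,\eta$ integral. On it

$$F/F(P)=(1+Q)(1-M+N)=(1+Q)(1-M)(1+N)+(1+Q)MN,$$

where, with $q,q',r',d$ evaluated at $P$,

$$Q=\frac{q'}q\gamma\xi-\frac{\gamma^2\xi^2}q,\qquad M=\frac{r'}d\gamma\xi+\sum_{k\ge2}\frac{(-\gamma\xi)^k}{u_0^{k+1}d},\qquad N=\frac{2(v_0^2-1)}{v_0^2d}\eta+\sum_{k\ge2}\frac{(-2\eta)^k}{v_0^{k+1}d}.$$

By the choice of $P$,
$$(1+Q)(1-M)=h_1(\xi)^2+\sum_{k\ge3}A_k\xi^k,\qquad 1+N=h_2(\eta)^2+\sum_{k\ge3}N_k\eta^k,$$
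with $h_1,h_2$ linear and $\equiv1$. Here subscripts on $Q,M,N$ denote coefficients, and $A_k=-M_k-Q_1M_{k-1}-Q_2M_{k-2}$. The table gives the following.

- If $\mathrm{val}(a)\ge2$, each of the three terms of $A_3/4$ is $\equiv1$. Also $A_4/4\equiv N_3/4\equiv1$ and $MN/4\equiv(\xi+\xi^2)\eta^2$.
- If $\mathrm{val}(a)=1$, the terms of $A_3$ have valuations $5/2,\ 5/2,\ 2$. Also $N_3/4\equiv1$ and $MN/4\equiv0$.
- If $\mathrm{val}(a)=0$, then $M_3+Q_1M_2=-\gamma^3r(u_0)/(u_0^3dq)$ has valuation $2$. Thus $A_3/4$ is integral, and so is $A_4/4$. Also $MN/4\equiv(\xi+\xi^2)\eta^2$.

In each case all the other $A_k$ and $N_k$ with $k\ge3$ have valuation greater than $2$. Putting $h=h_1h_2$, we get $F/F(P)=h^2+4R$, with

$$R\equiv\begin{cases}\xi^3+\xi^4+\eta^3+(\xi+\xi^2)\eta^2&\text{if }\mathrm{val}(a)\ge2,\\ c\,\xi^3+\eta^3,\quad c\ne0,&\text{if }\mathrm{val}(a)=1,\\ R_0(\xi)+(\xi+\xi^2)\eta^2&\text{if }\mathrm{val}(a)=0.\end{cases}\tag{5.3}$$

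The substitution $w=w(P)(h+2t)$ shows that the preimage $U$ of $\Delta$ has smooth reduction $t^2+t=R$. In the first case, $t\mapsto t+\xi^2+\xi\eta$ turns $R$ into a cubic with leading form $\xi^3+\xi\eta^2+\eta^3$. So $U$ is a patch of kind (C) if $\mathrm{val}(a)\ge1$, and a patch of kind (B) and rank two if $\mathrm{val}(a)=0$.

The images of $\Delta$ under $G_{\mathbb Q_2}$ and $\phi$ are polydiscs with the same radii. Any two of them are therefore equal or disjoint.

### 5.4 The case $\mathrm{val}(a)\ge1$

There cannot be two disjoint patches of rank $4$, so $G_{\mathbb Q_2}$ and $\phi$ preserve $U$. They act on the reduced $(\xi,\eta)$-plane by semilinear affine maps. If $f^2+f$ has degree at most $3$, then $f$ has degree at most $1$. So these actions extend to the cubic surface $Y$.

It follows that $G_{\mathbb Q_2}$ acts on $\Lambda$ through the centralizer $\Gamma$ of $\phi$ in $\mathrm{Aut}(D_4)$. After twisting by $\epsilon_{-a}$, the $i$-eigenspace gives a two-dimensional quotient of $\rho_{a,\lambda}$ with image $H\subset\Gamma$.

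**The group $\Gamma$.** Identify $\Lambda$, up to scale, with the Hurwitz quaternions. Its rotations are the maps $x\mapsto\mu x\mu'$, with $\mu,\mu'$ in the binary octahedral group and in the same coset of the unit group $\Lambda^\times\cong\mathrm{SL}(2,\mathbb F_3)$. Since $\phi^2=-1$, we may arrange that $\phi(x)=xi$.

Then $\Gamma$ consists of the rotations for which $\mu'$ is a power of $(1+i)/\sqrt2$. Thus $|\Gamma|=96$ and $\Gamma/\langle\phi\rangle=\mathfrak S_4$. The group $\Gamma$ permutes the nonzero elements of $\Lambda^*/\Lambda\cong\mathbb F_4$ through the surjection $\mathfrak S_4\to\mathfrak S_3$. The determinant over $\mathbb Q(i)$ is $\mu'^2$, and its square is $-1$ exactly when $\mu\notin\Lambda^\times$.

Since $\det\rho_{a,\lambda}=1$, we conclude that *$\theta^2$ is the sign of the Galois action on the three lines*.

**The three lines.** If $\mathrm{val}(a)\ge2$, they correspond to the roots of $\xi^3+\xi\eta^2+\eta^3$, which is irreducible over $\mathbb F_2$. As $\gamma=2$, inertia fixes them and Frobenius permutes them cyclically. So $\theta^2=1$.

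If $\mathrm{val}(a)=1$, they correspond to the roots of $c\,\xi^3+\eta^3$. As $\gamma=2^{7/6}$, inertia multiplies the $\xi$-direction by all the cube roots of unity and fixes the $\eta$-direction. So inertia has image of order $3$ in $\mathfrak S_3$. The field $\mathbb Q_2$ has no ramified cyclic cubic extension, so the full image is $\mathfrak S_3$. Hence $\theta^2$ is unramified of order $2$.

**Wild inertia.** It acts on the reduced plane by translations, with $\sigma$ translating by the reduction of $\sigma P$.

Write the equations for $P$ as $2FF_{\xi\xi}-F_\xi^2=0$ and $2FF_{\eta\eta}-F_\eta^2=0$, and divide by $16F(P)^2$. The series $h$ is $\equiv1$ and linear in each variable. So the equations become integral, with reductions $\frac12R_{\xi\xi}+R_\xi^2$ and $\frac12R_{\eta\eta}+R_\eta^2$. By (5.3) their linear parts are $(\xi,\ \xi+\eta)$ or $(c\xi,\ \eta)$. By Hensel's lemma, $P$ is the only solution in its residue class.

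The order of the group of translations is therefore the size of the orbit of $P$ under wild inertia. This is at least $4$, because $\mathrm{val}(v_0-1)=3/4$.

An automorphism of $Y$ preserving the set of three lines is determined by its action on $\Lambda$. Also, $\phi$ acts on the plane with order at most $2$. So wild inertia has non-trivial image in $\Gamma/\langle\phi\rangle$.

The image of $H$ in $\mathfrak S_4$ thus has order divisible by $3$ and a non-trivial normal $2$-subgroup. It therefore contains $\mathfrak A_4$. Taking commutators and an element of order $3$, we find $H\supset\mathrm{SL}(2,\mathbb F_3)$. If $\mathrm{val}(a)=1$, the determinant has order $4$, so $H=\Gamma$. This proves assertion 3.

Remark: For $a=2$ this agrees with the computation in [Y], where the one-dimensional constituent has Frobenius eigenvalue $\pm2i$ before the Tate twist.

### 5.5 The case $\mathrm{val}(a)=0$

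Under inertia, the residue of $(u_0-1)/\varpi$ takes all three values in $\mathbb F_4^*$. So $U$ has three disjoint conjugates, and by the bound on ranks it has no others. They account for all of $T_a$, and each is stable under wild inertia.

The map $\phi$ moves $u_0$ by $-r(u_0)$, and $r(u_0)/\varpi^2\equiv1$. So $\phi$ preserves $U$ and exchanges the two lines of $H^2(\bar U)^-$. We claim that some element of wild inertia also exchanges them.

The first equation of (5.1) expresses $d$ and $r(u_0)$ in terms of $v_0$. Using $s^2=r(u)^2-4$ and (5.2), we find at $P$:

$$\Big(\frac sd\Big)^2=1-\frac8{v_0^2-1}\equiv1-\varpi^5\pmod4.$$

Thus $s/d=\delta(1+2z)$, with $\delta^2=1-\varpi^5$ and $z$ integral. Since $\mathrm{val}(\delta-1)=5/6$, some $\sigma$ in wild inertia sends $\delta$ to $-\delta$. Then
$$Z(\sigma P)-Z(P)=-2\delta(1+z+\sigma z)$$
has valuation $1$.

On $\Delta$, the function $r(v)$ is constant modulo $4$ and $d$ is constant modulo $\varpi^4$. Also $\mathrm{val}\,Z(P)\ge2/3$. The formula $Z=(r(v)-2/u)/d$ therefore gives

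$$d(\sigma P)\,\big(Z(\sigma P)-Z(P)\big)\equiv\frac2{u_0}-\frac2{\sigma u_0}\pmod4 .$$

The left side has valuation $5/3$, so $\mathrm{val}(\sigma u_0-u_0)=2/3$. Hence $\sigma$ acts on $\xi$ by a non-trivial translation, and the claim follows.

An isometry commuting with $\phi$ is $\pm1$ if it preserves the two lines, and $\pm\phi$ if it exchanges them. So wild inertia acts on the $i$-eigenspace of $H^2(\bar U)^-$ by a character of order $4$.

It therefore acts on $\rho_{a,\lambda}$ by three characters of order $4$, permuted cyclically by inertia. Their product is trivial, so they are not all equal. Being cyclically permuted, they are distinct. This completes the proof of proposition 5.1. ∎

Reduction modulo $\lambda$ is injective on finite matrix groups, because $\ell$ is odd and unramified in $\mathbb Q(i)$. So the proposition also describes the semi-simplification of $\bar\rho_{a,\lambda}|_{G_{\mathbb Q_2}}$. In assertion 3 the two-dimensional part stays absolutely irreducible, since $H$ contains the quaternion group $Q_8$.

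## 6 Determination of the images: the cases of the classification

### 6.1 Reducible representations

In case a), $\bar\rho_{a,\lambda}$ has a one-dimensional constituent $\psi$ over $\overline{\mathbb F}_\ell$. By lemma 4.1, $\psi^2$ is unramified outside $2\ell$.

By local class field theory, inertia and wild inertia have the same image in $G_{\mathbb Q_2}^{ab}$. So proposition 5.1 shows that $\mathrm{ord}_2(a)\neq0$ and that $\psi^2$ is unramified at $2$.

The restriction of $\psi$ to $I_\ell$ is a power of $\chi$, and $\mathbb Q$ has no non-trivial extension unramified at all finite primes. Hence $\psi^2=1$ if $\ell=3$. For $\ell\ge7$, lemma 4.3 gives

$$\psi^2=\chi^{2j},\qquad j\in\{-1,0,1\}.\tag{6.1}$$

If $\mathrm{ord}_2(a)\ge1$, then $\psi|_{G_{\mathbb Q_2}}$ is the reduction of $\theta$. Evaluating (6.1) at a Frobenius element at $2$, we get

$$4^j\equiv-1\pmod\ell\ \text{ if }\mathrm{ord}_2(a)=1,\qquad 4^j\equiv1\pmod\ell\ \text{ if }\mathrm{ord}_2(a)\ge2.\tag{6.2}$$

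*Proof of theorem 2.1.* The first congruence of (6.2) is impossible for $\ell\ge7$. For $\ell=3$, the equality $\psi^2=1$ contradicts $\theta^2\ne1$. This excludes case a).

The group $H$ has order $96$, contains $\mathrm{SL}(2,\mathbb F_3)$, and is a subquotient of $\mathcal G_{a,\lambda}$. Case b) is excluded because the abelian normal subgroups of $\mathrm{SL}(2,\mathbb F_3)$ have index at least $12$. Case c) is excluded by the subgroup $Q_8$. Case d) is excluded because $32$ divides $|H|$. ∎

Remark: The exclusion of b), c) and d) is valid for $\ell=5$ as well.

### 6.2 The monomial and exceptional cases

**Lemma 6.1** *If $\mathrm{ord}_2(a)\ne1$ and $\ell\ge7$ is good, then $\ell$ divides $|\mathcal G_{a,\lambda}|$. In particular cases b) and d) do not occur.*

*Proof.* Suppose not. The number $m^2+n^2$ is odd, and $\ell\nmid n(m^2+n^2)$. By lemma 4.1, $m^2+n^2=z^\ell$ and $n=2^ky^\ell$, with $y$ odd and $z>1$. Hence

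$$m^2=z^\ell+2^{2k}(-y^2)^\ell,$$

and the three terms are nonzero and pairwise coprime.

Darmon and Merel [D-M] proved that $X^2=Y^\ell+Z^\ell$ has no such solution, which excludes $k=0$. For $\ell\ge7$ and $\kappa\ge2$, the equation $X^2=Y^\ell+2^\kappa Z^\ell$ has such a solution only when $\kappa=3$ and $Y=Z=1$ (Siksek [Si]; see also [B-S, Theorem 1.2]). This excludes $k\ge1$. ∎

### 6.3 The stabilizer of a conic

Let $\ell\ge7$, with $\ell$ good if $\ell=7$. In case c), let $\nu:G_{\mathbb Q}\to\mu_3$ be the projection to the first factor. Then $\nu(g)$ is an eigenvalue of $\bar\rho_{a,\lambda}(g)$ for every $g$.

The character $\nu$ is unramified outside $2\ell$ by lemma 4.1. It is unramified at $2$ because $\mathbb Z_2^*$ is a pro-$2$ group.

Tame inertia is procyclic, so $\nu|_{I_\ell}$ is a constituent of $\bar\rho_{a,\lambda}|_{I_\ell}$. If it were non-trivial, lemma 4.3 would give $\ell-1=3$ for good $\ell$, or $(\ell-1)/2=3$ for bad $\ell$. Both are excluded. Hence $\nu=1$, and every element of the image has the eigenvalue $1$.

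### 6.4 Conclusion

**Proposition 6.2** *Let $\ell\ge7$. Assume that $\ell$ is good, or else that $\ell>7$ and $\ell$ divides $|\mathcal G_{a,\lambda}|$. If $\mathcal G_{a,\lambda}$ is not maximal, there is $j\in\{-1,0,1\}$ such that every $\bar\rho_{a,\lambda}(g)$ has an eigenvalue $\pm\chi(g)^j$. We can take $j=0$ if $\ell\equiv3\pmod4$ or if $\mathrm{ord}_2(a)\ge2$.*

*Proof.* By theorem 2.1 and lemma 6.1, only cases a) and c) are possible. Section 6.3 settles case c), with $j=0$. Formula (6.1) settles case a), and (6.2) gives $j=0$ when $\mathrm{ord}_2(a)\ge2$.

Finally, suppose that $\ell$ is inert and that we are in case a). The representation is unitary, so $\psi^{-\ell}$ is also a constituent. By (6.1), $\psi$ takes values in $\mathbb F_\ell^*$, so $\psi^{-\ell}=\psi^{-1}$. Either $\psi^2=1$, or $\psi$ and $\psi^{-1}$ are distinct constituents and the third one is trivial. In both cases we can take $j=0$. ∎

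## 7 Determination of the images: inert primes

*Proof of theorem 2.2.* By theorem 2.1 we may assume that $\mathrm{ord}_2(a)\ne1$, so that $m^2+n^2$ is odd. Suppose that the image is not maximal.

Let $p$ be any prime dividing $m^2+n^2$, and let $\pi$ be as in lemma 4.2. By proposition 6.2, one of $\pi$, $1/\bar\pi$, $\bar\pi/\pi$ is congruent to $\pm1$ modulo $\lambda$. The ideal $\lambda=\ell\,\mathbb Z[i]$ is stable under complex conjugation, so each of the three possibilities implies

$$\bar\pi\equiv\pm\pi\pmod\ell .$$

This condition is multiplicative, and the units of $\mathbb Z[i]$ satisfy it. As $p$ varies, the ideals $(\pi)=(p,\,m-ni)$ run through all the prime factors of $m-ni$. Therefore

$$m+ni\equiv\pm(m-ni)\pmod\ell .$$

So $\ell$ divides $2m$ or $2n$. This is impossible for a good prime. ∎

## 8 Determination of the images: decomposing primes

*Proof of theorem 2.3.*

1) By assertion 2 of proposition 5.1, the image is irreducible. It does not fall in case c), since a sum of three characters of order $4$ is not selfdual. Lemma 6.1 excludes the other cases.

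In the remaining parts, suppose that the image is not maximal, and take $j$ as in proposition 6.2. If $a\in\mathbb Z$, then part 1 and theorem 2.1 give $4\mid a$, so we may take $j=0$.

2) Let $P_p(x)=x^3-a_px^2+p\bar a_px-p^3$ be the Frobenius polynomial of $W_2\otimes\epsilon_{-2}$. By [vG-T] (see [D-V, section 6.2]), $a_3=1+2i$ and $a_5=-1-4i$.

At a good prime $p$, the Frobenius polynomial of $T_a$ depends only on $a$ modulo $p$. The substitution $(u,v)\mapsto(-u,-v)$ shows that $T_{-a}$ is a quadratic twist of $T_a$. So if $p\in\{3,5\}$ and $a\equiv\pm2\pmod p$, then $\ell$ divides the norm of one of the numbers $P_p(\pm p^{1-j})$.

For $p=3$ we have
$$P_3(3)=-36i,\qquad P_3(-3)=-72,\qquad P_3(1)=-8(3+i),\qquad P_3(-1)=-4(8-i),$$
and $P_3(\pm9)=-27\,\overline{P_3(\pm1)}$. The only possibility with $\ell\ge7$ is $\ell=13$ and $j\ne0$.

3) By lemma 4.2, one of $\pi$, $1/\bar\pi$, $\bar\pi/\pi$ is congruent to $\pm p^{-j}$ modulo $\lambda$.

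If $j=0$, then $\lambda$ divides one of the nonzero numbers $\pi\pm\bar\pi$, $\pi\pm1$, $\bar\pi\pm1$. In the first case $\ell<\sqrt p$. The other numbers are divisible by $1+i$, so in those cases $\ell\le(\sqrt p+1)^2/2$. Since $p\ge5$, both bounds give $\ell\le p$.

If $j=\pm1$, use $p=\pi\bar\pi$. We find that $\lambda$ divides $z\pm1$, where $z$ is one of $\pi,\ \pi^2,\ p\pi$ or their conjugates. Hence $\ell\le(p^{3/2}+1)^2/2<p^3$.

4) We have $4\mid a$ and $j=0$, so the computation in part 2 gives $3\mid a$. The values $P_5(5)=200i$ and $P_5(-5)=-200$ exclude $a\equiv\pm2\pmod5$. Part 3 with $p=5$ excludes $a\equiv\pm1\pmod5$. Hence $60\mid a$. ∎

*Proof of corollary 2.4.* The image of the whole family over $\mathbb Q(a)$ contains a conjugate of every $\mathcal G_{a,\lambda}$. The value $a=1$ shows that it is irreducible, and $a=2$ excludes cases b), c) and d). So it is maximal for every odd $\ell$. By Hilbert's irreducibility theorem, for each fixed $\lambda$ the set of $a$ with non-maximal image is thin, hence of density zero.

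Fix a bound $B$. Suppose that some odd prime $p\le B$ divides $m^2+n^2$ exactly once. For every $\ell>B^3$, good or not, lemma 4.1 shows that $\ell$ divides $|\mathcal G_{a,\lambda}|$. Proposition 6.2 and the argument of part 3, which is also valid for inert primes, then show that the image is maximal.

The conditions $p\,\|\,m^2+n^2$, for $p\equiv1\pmod4$, are independent congruence conditions, each of density at least $1/p$. So the exceptional values of $a$ have upper density at most
$$\prod_{p\le B,\ p\equiv1\ (4)}(1-1/p).$$
This tends to $0$ as $B\to\infty$. ∎

## 9 Final comments

For $a=2$, theorem 2.1 includes the prime $\ell=3$, left undecided in [D-V]. The computations in [D-V, section 9] indicate that $\bar\rho_{2,\lambda}$ is reducible for $\ell=5$. We have not proved this. If it holds, the one exception in theorem 2.1 is necessary.

The full analogue of Serre's question asks for an absolute constant $C$ such that $\mathcal G_{a,\lambda}$ is maximal for every $a\in\mathbb Q^*$ and every $\ell>C$. We have not proved this statement. Two cases remain: the bad primes when $\mathrm{ord}_2(a)\ne1$, and the good decomposing primes not covered by theorems 2.1 and 2.3. In the second case, the argument of section 7 stops because a congruence $\pi\equiv\pm1\pmod\lambda$ no longer determines $\bar\pi$ modulo $\lambda$.

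## References

[B-S] Bennett, M., Skinner, C., Ternary Diophantine equations via Galois representations and modular forms, Canad. J. Math. **56** (2004) 23–54

[B-H-R] Bray, J., Holt, D., Roney-Dougal, C., *The maximal subgroups of the low-dimensional finite classical groups*, Cambridge U.P. 2013

[C-S] Caruso, X., Savitt, D., Polygones de Hodge, de Newton et de l'inertie modérée des représentations semi-stables, Math. Ann. **343** (2009) 773–789

[D-M] Darmon, H., Merel, L., Winding quotients and some variants of Fermat's Last Theorem, J. Reine Angew. Math. **490** (1997) 81–100

[D] Deligne, P., Applications de la formule des traces aux sommes trigonométriques, in *SGA 4½*, Lecture Notes in Math. **569**, Springer 1977

[D-V] Dieulefait, L., Vila, N., On the images of modular and geometric three-dimensional Galois representations, Amer. J. Math. **126** (2004) 335–361; numbering as in arXiv:math/0111043

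[vG-T] van Geemen, B., Top, J., A non-selfdual automorphic representation of $GL_3$ and a Galois representation, Invent. Math. **117** (1994) 391–401

[H] Hui, C.Y., Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations, arXiv:2208.04002

[I-K-M] Ito, T., Koshikawa, T., Mieda, Y., Galois representations associated with a non-selfdual automorphic representation of GL(3), arXiv:1811.11544

[K] Katz, N., *Rigid local systems*, Ann. of Math. Studies **139**, Princeton U.P. 1996

[K-L] Katz, N., Laumon, G., Transformation de Fourier et majoration de sommes exponentielles, Publ. Math. IHÉS **62** (1985)

[Mg] Miagkov, K., Potential automorphy of certain non self-dual 3-dimensional Galois representations, arXiv:2405.02970

[Mi] Mieda, Y., Geometric approach to the explicit local Langlands correspondence, arXiv:1605.00511

[M] Mitchell, H., Determination of the ordinary and modular ternary linear groups, Trans. Amer. Math. Soc. **12** (1911) 207–242

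[O] Ochiai, T., $\ell$-independence of the trace of monodromy, Math. Ann. **315** (1999) 321–340

[S] Serre, J-P., Propriétés galoisiennes des points d'ordre fini des courbes elliptiques, Invent. Math. **15** (1972) 259–331

[SGA1] Grothendieck, A., *Revêtements étales et groupe fondamental*, Lecture Notes in Math. **224**, Springer 1971

[Si] Siksek, S., On the diophantine equation $x^2=y^p+2^kz^p$, J. Théor. Nombres Bordeaux **15** (2003) 839–846

[Y] Yamamoto, H., Computing the local 2-component of a non-selfdual automorphic representation of $GL_3$, arXiv:2603.25367
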